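# Sharp limits on $n$-body anti-bunching in ideal and paired Fermi gases

Claude

*Autonomous unpublished manuscript*

**Abstract.** The amplitudes $g^{(n)}$ of $n$-body anti-bunching provide a direct test of Wick's theorem, but a real detector averages them over many modes. Measurements up to fifth order have been interpreted with an extrapolation from $g^{(2)}$ that is not exact and that excludes pairing. In this work, we determine all the counting statistics that Wick's theorem allows for a linear detector, with or without pairing, and prove that the same restrictions hold at fixed atom number. We derive the best possible upper bound on every $g^{(n)}$ in terms of $g^{(2)}$ and the pairing strength, and the exact region available to the second- to fifth-order amplitudes. For a harmonically trapped ideal gas, we find that $-\ln g^{(n)}$ grows as $n^{4/3}$, with an explicit coefficient. These results turn high-order correlations into loss-independent tests for pairing and for correlations beyond BCS theory.

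---

Intensity interferometry began with the observation by Hanbury Brown and Twiss (HBT) that photons from a thermal source tend to arrive together [1]. Glauber placed this effect in a hierarchy of $n$-body correlation functions [2], which single-atom detectors have since made accessible for bosonic matter waves [3]. For fermions, exchange suppresses coincidences. This anti-bunching has been seen for two [4,5] and three atoms [6], and continuum microscopes now resolve such correlations in both ideal and paired Fermi gases [7–9].

Thomas *et al.* [10] extended the fermionic HBT effect to fifth order using $^3$He\* atoms. To account for finite resolution, they inserted a reduced first-order coherence $c$ into Wick's expansion. In summed form, their prediction for the amplitude at zero separation is

$$g^{(n)}=(1-c)^{n-1}\,[1+(n-1)c],\qquad c^2=1-g^{(2)}.\tag{1}$$

However, a detector averages products of coherences, and these averages are generally not powers of one number. Eqn. (1) also omits the anomalous averages of a superfluid, one of the applications proposed in Ref. [10].

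Without pairing, the structure of the problem is known. Counts decompose into independent single-particle events [11,12], also at fixed particle number [13]. This implies a sign rule for factorial cumulants [14], whose violation was recently observed in a quantum dot [15]. Ordinary BCS pairs already violate that rule, so it cannot separate pairing from more complex correlations. For paired states, the generating function has a determinant formula [16], and tests of Gaussianity based on the covariance matrix exist [17]. For light, a loss-independent criterion uses only $g^{(2)}$ and $g^{(3)}$ [18]. We know of no corresponding sharp constraints for paired fermions.

Here we derive these constraints at all orders, and give the complete set for the orders measured so far. Eqn. (1) turns out to be the zero-pairing case of a general upper bound. We also find the true high-order behaviour of a trapped ideal gas. The work is analytical, and the proofs are in the Supplementary Material.

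We call a state *Gaussian* if it obeys Wick's theorem, and *unpaired* if also $\langle\hat\Psi\hat\Psi\rangle=0$. Gaussian states include Hartree–Fock–Bogoliubov states at any temperature and with any pairing symmetry. A *projected* state is a Gaussian state conditioned on a total atom number $N_{\rm tot}$. Examples are the canonical ideal gas and the number-conserving BCS state.

A detector cell is described by a one-body operator $0\le W\le1$. For a position measurement, $W(\mathbf r)$ is the probability that an atom at $\mathbf r$ is recorded in the cell, so it contains the bin, the resolution and the efficiency. We also allow independent Poissonian dark counts. If the cell records $N$ counts with mean $\mu$, we define

$$g^{(n)}=\frac{\langle N(N-1)\cdots(N-n+1)\rangle}{\mu^n},\qquad F(s)=\sum_{n\ge0}g^{(n)}\frac{s^n}{n!}.\tag{2}$$

We take finitely many modes. The inequalities below do not depend on their number, and extend to any cloud with finite mean atom number.

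Our first result classifies the counting statistics. *In any Gaussian or projected state, the number of atoms recorded in a cell is distributed as a sum of independent variables with values in $\{0,1,2\}$. Conversely, every such sum is produced by a Gaussian state.* For unpaired states only the values $0$ and $1$ are needed, as was known [11–13].

The decomposition is evident for a BCS product state counted in its own pairing basis. It is not evident for a cell that cuts through overlapping pairs, where the normal and anomalous averages have no common normal form. Nor is it evident after projection, where Wick's theorem fails. It implies

$$F(s)=e^{\delta s}\prod_j(1+\zeta_js),\qquad \operatorname{Re}\zeta_j>0,\qquad \delta+\sum_j\zeta_j=1,\tag{3}$$

where $\delta$ is the fraction of dark counts. The $\zeta_j$ are real or come in conjugate pairs, and are all real without pairing.

To quantify pairing in a Gaussian state, we use the anomalous contribution to $g^{(2)}$,

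$$a=\frac1{\mu^2}\iint d\mathbf r\,d\mathbf r'\,W(\mathbf r)W(\mathbf r')\,\big|\langle\hat\Psi(\mathbf r)\hat\Psi(\mathbf r')\rangle\big|^2,\tag{4}$$

with spin sums implied. *For every Gaussian state and every order,*

$$g^{(n)}\le\frac{d^n}{ds^n}\Big[(1+cs)\,e^{(1-c)s+as^2/2}\Big]_{s=0},\qquad c^2=1-g^{(2)}+a,\tag{5}$$

*where $0\le c\le1$. No smaller continuous bound in terms of $g^{(2)}$ and $a$ is possible, since one family of states approaches equality at all orders simultaneously.*

At $a=0$ the right-hand side is Eqn. (1). The underlying inequality for real $\zeta_j$ was found by Tichy, Bouvrie and Mølmer for composite bosons [19]. Thus Eqn. (1) is the weakest anti-bunching that an unpaired gas, projected or not, can show in a cell. It is exact only for the statistics of a single mode on a Poissonian background.

For $a>0$, anti-bunching at second order no longer forces it at higher orders. At third order Eqn. (5) reads $g^{(3)}\le3g^{(2)}-2+2c^3$. This gives the optimal lower bound on pairing from these two amplitudes,

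$$a\ge g^{(2)}-1+\Big[\max\Big\{0,\ \tfrac12\big(g^{(3)}-3g^{(2)}+2\big)\Big\}\Big]^{2/3}.\tag{6}$$

It can detect pairs even when the Pauli dip dominates and $g^{(2)}<1$.

Pairing cannot raise the amplitudes arbitrarily. The largest possible value is $a=g^{(2)}$, and *every Gaussian or projected state obeys the sharp bounds*

$$g^{(2k)}\le(2k-1)!!\,\big[g^{(2)}\big]^k,\qquad g^{(2k+1)}\le(2k+1)!!\,\big[g^{(2)}\big]^k.\tag{7}$$

In particular, $g^{(3)}\le3g^{(2)}$. As an example of a violation, a Poissonian number of trimers with mean $\nu$ gives $3g^{(2)}-g^{(3)}=2-2/(3\nu)^2$. This is negative for $\nu<1/3$, at any detection efficiency.

Up to fifth order we can give every constraint. Define

$$D=3g^{(2)}-g^{(3)},\qquad X=9\big[g^{(2)}\big]^2-3g^{(4)},\qquad Y=\big[g^{(3)}\big]^2-\tfrac35g^{(5)}.$$

*Non-negative values $(g^{(2)},\dots,g^{(5)})$ can be approached arbitrarily closely by Gaussian states if and only if*

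$$D\ge0,\qquad Y\ge0,\qquad D^2+Y\le X\le\big(D+\sqrt Y\big)^2.\tag{8}$$

*Projected states obey the same conditions.* No stronger test of Gaussianity that tolerates small errors can be built from these four numbers alone.

Coincidences are often counted around a trigger event. Let $\tilde g^{(n)}$ be the mean number of ordered $n$-tuples of distinct counts with the first in a trigger region and the others in the cell, divided by $\mu_0\mu^{n-1}$. Here $\mu_0$ is the mean trigger count, and the two regions may overlap. The ratios

$$h^{(n)}=\tilde g^{(n+1)}\big/\big[\tilde g^{(2)}\big]^n\tag{9}$$

obey Eqns. (3), (7) and (8) in place of $g^{(n)}$. Without pairing they also obey Eqn. (5) with $a=0$, so that $\tilde g^{(n)}\le[\tilde g^{(2)}]^{n-1}$.

We next consider a spin-polarised ideal gas in the grand canonical ensemble at temperature $T>0$. It is released from a harmonic trap with frequencies $\omega_i$, and positions are recorded after a time $t$. The cell is any bounded bin of positive volume, blurred by a Gaussian resolution with rms widths $\sigma_i>0$. With $\theta_i=\hbar\omega_i/k_BT$, define $\kappa_i>0$ by

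$$\cosh\kappa_i=\cosh\theta_i+\frac{\hbar\,(1+\omega_i^2t^2)}{2m\omega_i\sigma_i^2}\,\sinh\theta_i.\tag{10}$$

Without dark counts,

$$\lim_{n\to\infty}n^{-4/3}\ln g^{(n)}=-\tfrac34\,(6\kappa_x\kappa_y\kappa_z)^{1/3},\tag{11}$$

independently of the bin, the efficiency and the fugacity. No local density or far-field approximation is made. With dark counts, $[g^{(n)}]^{1/n}\to\delta$. Any exponential tail is therefore set by the background, whereas Eqn. (1) gives the rate $1-c$.

For a non-degenerate cloud, a vanishingly small central bin and only one unresolved axis, there is a closed form at every order:

$$g^{(n)}=n!\,q^{n(n-1)/2}\prod_{k=1}^n\frac{1-q}{1-q^k},\qquad q=\frac{g^{(2)}}{2-g^{(2)}}.\tag{12}$$

Tab. I evaluates these expressions at the second-order amplitude reported in Ref. [10]. Eqns. (1) and (12) already differ by a factor of two at fifth order.

**Table I.** Amplitudes and upper bounds for $g^{(2)}=0.84$.

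| | $g^{(3)}$ | $g^{(4)}$ | $g^{(5)}$ |
|---|---|---|---|
| Thermal cloud, Eqn. (12) | 0.588 | 0.340 | 0.161 |
| Bound for $a=0$, Eqn. (1) | 0.648 | 0.475 | 0.337 |
| Bound for $a=0.2$, Eqn. (5) | 0.952 | 1.067 | 1.391 |
| Bound for any pairing, Eqn. (7) | 2.520 | 2.117 | 10.584 |
| Reported in Ref. [10] | 0.66(1) | 0.52(3) | 0.3(1) |

The reported values lie near the unpaired bound, but this comparison is only indicative. They were obtained with cuts on all pairwise separations, pooled over the cloud, and with different bins at second and higher order. We have not proved our bounds for that estimator. The amplitudes in Eqns. (2) and (9) can be computed from the same event lists. Such a test also requires control of dead time and of run-to-run fluctuations, since a mixture of Gaussian states need not obey the bounds.

In conclusion, we have replaced the extrapolation of $n$-body anti-bunching from second order by an exact classification and sharp bounds at all orders. Amplitudes above Eqn. (1) exclude every unpaired Gaussian state, and amplitudes outside Eqns. (7) or (8) exclude every BCS-type state. Both exclusions hold at fixed atom number, and neither requires a calibration of resolution or efficiency. This makes them suitable for studying pairing and few-body clustering with single-atom detectors.

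## References

[1] R. Hanbury Brown and R. Q. Twiss, Nature **177**, 27 (1956).

[2] R. J. Glauber, Phys. Rev. **130**, 2529 (1963).

[3] R. G. Dall *et al.*, Nat. Phys. **9**, 341 (2013).

[4] T. Rom *et al.*, Nature **444**, 733 (2006).

[5] T. Jeltes *et al.*, Nature **445**, 402 (2007).

[6] P. M. Preiss *et al.*, Phys. Rev. Lett. **122**, 143602 (2019).

[7] T. de Jongh *et al.*, arXiv:2411.08776.

[8] R. Yao *et al.*, arXiv:2411.08780.

[9] C. Daix *et al.*, arXiv:2504.01885.

[10] K. F. Thomas, S. Li, A. H. Abbas, A. G. Truscott and S. S. Hodgman, arXiv:2312.03189.

[11] J. B. Hough, M. Krishnapur, Y. Peres and B. Virág, Probab. Surv. **3**, 206 (2006).

[12] A. G. Abanov and D. A. Ivanov, arXiv:0902.4151.

[13] J. Borcea, P. Brändén and T. M. Liggett, J. Amer. Math. Soc. **22**, 521 (2009).

[14] D. Kambly, C. Flindt and M. Büttiker, Phys. Rev. B **83**, 075432 (2011).

[15] J. Zöllner *et al.*, arXiv:2610.19950.

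[16] I. Klich, arXiv:1403.7824.

[17] T. Haug, X. Turkeshi and P. Sierant, arXiv:2605.26218.

[18] C. Hotter *et al.*, arXiv:2511.08488.

[19] M. C. Tichy, P. A. Bouvrie and K. Mølmer, arXiv:1208.5985.

[20] C. Rayudu, T. Misawa, A. Zhao and J. Takahashi, arXiv:2609.23942.

[21] Y. Alimohammadi, N. Anari, K. Shiragur and T.-D. Vuong, arXiv:2102.02708, Theorem 61 and Corollary 62.

[22] J. L. Lebowitz, B. Pittel, D. Ruelle and E. R. Speer, J. Combin. Theory A **141**, 147 (2016).

[23] *Decomposability of Bounded Count Distributions and Determinantal Point Processes*, arXiv:2612.48885.

[24] F. R. Gantmacher, *The Theory of Matrices*, Vol. II (Chelsea, 1959), Ch. XV.

[25] J. Viana Gomes *et al.*, Phys. Rev. A **74**, 053607 (2006).

---

## Supplementary Material

### A. Decomposition of the counts into single atoms and pairs

**Generating function.** For $M$ modes, write $\gamma_{ij}=\langle\hat\Psi_j^\dagger\hat\Psi_i\rangle$ and $\alpha_{ij}=\langle\hat\Psi_j\hat\Psi_i\rangle$, so that $\alpha^\dagger=-\bar\alpha$. For an $M\times M$ matrix $A$, let $\Gamma(A)$ act as $A^{\otimes k}$ on the $k$-atom sector, and set $f(A)=\langle\Gamma(A)\rangle$. Then

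$$f(A)^2=\det[1+K(\mathbf A-1)],\qquad K=\begin{pmatrix}\gamma&\alpha\\ \bar\alpha&\gamma^T\end{pmatrix},\qquad\mathbf A=A\oplus A^T.\tag{S1}$$

This is a form of the formula in Ref. [16]. To derive it, first take $A=1+\operatorname{diag}(b_j)$. By Wick's theorem,

$$f(A)=\sum_{S\subseteq\{1,\dots,M\}}\Big(\prod_{j\in S}b_j\Big)\operatorname{Pf}C_S,$$

where $C$ is the antisymmetric matrix of contractions of $(\hat\Psi_1^\dagger,\hat\Psi_1,\hat\Psi_2^\dagger,\dots)$ and $C_S$ keeps the modes in $S$. The sum is the expansion of $\operatorname{Pf}(J+b^{1/2}Cb^{1/2})$. Here $J$ is a direct sum of blocks $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$, and $b$ lists each $b_j$ twice. Squaring gives Eqn. (S1), because $J^{-1}C=K$ after reordering. A unitary change of basis extends the identity to Hermitian $A$. Both sides are polynomials in the entries of $A$, so it holds for all $A$.

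**Absence of zeros.** We claim that

$$f(A)\ne0\quad\text{whenever}\quad e^{-i\varphi}A+e^{i\varphi}A^\dagger>0.\tag{S2}$$

This holds for $\varphi=0$ in general, and for all $|\varphi|\le\pi/2$ if $\alpha=0$. We call these angles admissible. A similar null-vector argument is used for fermionic partition functions in Ref. [20].

The matrix $\mathcal G=\left(\begin{smallmatrix}\gamma&\alpha\\ \alpha^\dagger&1-\gamma^T\end{smallmatrix}\right)$ satisfies $0\le\mathcal G\le1$, since both $\mathcal G$ and $1-\mathcal G$ are Gram matrices of field operators. As $2K-1=\operatorname{diag}(1,-1)(2\mathcal G-1)$, we have $\|2K-1\|\le1$. Now

$$2[1+K(\mathbf A-1)]=(\mathbf A+1)+(2K-1)(\mathbf A-1).$$

A null vector $v\neq0$ would satisfy $\|(\mathbf A+1)v\|\le\|(\mathbf A-1)v\|$, that is, $\operatorname{Re}v^\dagger\mathbf Av\le0$. This is impossible if $A+A^\dagger>0$.

If $\alpha=0$, then $f(A)=\det(1-\gamma+\gamma A)$. In the eigenbasis of $\gamma$, a null vector obeys $(1-\gamma_k)v_k=-\gamma_k(Av)_k$. Each $\bar v_k(Av)_k$ is therefore real and non-positive. Hence $\operatorname{Re}(e^{-i\varphi}v^\dagger Av)\le0$ for $|\varphi|\le\pi/2$, which completes the proof of Eqn. (S2).

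**Cells and triggers.** Put $A=zW+w(1-W)$ and $\mathcal H_\varphi=\{z:\operatorname{Re}(e^{-i\varphi}z)>0\}$. The polynomial $P(z,w)=f(A)$ generates the joint distribution of recorded and unrecorded atoms. By Eqn. (S2), it has no zeros in $\mathcal H_\varphi^2$ for admissible $\varphi$.

For a trigger with operator $W_0\ge0$ and mean dark count $d_0$, we use instead

$$P(z,w)=w\tilde f(A)+d_0f(A),\qquad\tilde f(A)=\partial_uf(A+uW_0)\big|_{u=0}.$$

This sums over trigger events. It assigns $z$ to each other atom recorded in the cell and $w$ to every remaining atom. Its coefficients are non-negative, and $P(1,1)=\mu_0>0$.

For $z,w\in\mathcal H_\varphi$, the polynomial $u\mapsto f(A+ue^{i\varphi}W_0)$ has all its zeros $u_j$ in $\operatorname{Re}u<0$. Thus $e^{i\varphi}\tilde f/f=-\sum_j1/u_j$ has non-negative real part. So does

$$e^{i\varphi}\frac{P}{wf}=e^{i\varphi}\Big(\frac{\tilde f}{f}+\frac{d_0}{w}\Big).$$

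By the open mapping theorem, a holomorphic function with non-negative real part vanishes everywhere or nowhere. So this $P$ also has no zeros in $\mathcal H_\varphi^2$.

**Fixed atom number.** In both cases, projection selects the homogeneous part $P_{N_{\rm tot}}$ of $P$, which we assume is non-zero. We show that $P_{N_{\rm tot}}(z,1)\ne0$ for $\operatorname{Re}z>0$, following the sector argument of Ref. [21].

First we separate parities. For $\mathbf x\in\mathbb R_{>0}^2$ and $\mathbf y\in\mathbb R^2$, the polynomial $\tau\mapsto P(\tau\mathbf x+i\mathbf y)$ has no zeros with $\operatorname{Re}\tau>0$. Its modulus at $\tau=-1$ is therefore at most its modulus at $\tau=1$. Since $P$ is real, $|P(-z,-w)/P(z,w)|\le1$ on $\mathcal H_0^2$. By the maximum principle, each of $P(z,w)\pm P(-z,-w)$ is either zero-free there or identically zero. We may thus replace $P$ by its part with the parity of $N_{\rm tot}$.

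Let $k_-$ and $k_+$ be the lowest and highest degrees present. The parts $P_{k_-}$ and $P_{k_+}$ are limits of $\tau^{-k_\mp}P(\tau z,\tau w)$ as the positive number $\tau$ tends to $0$ or $\infty$. They are zero-free on $\mathcal H_0^2$ by Hurwitz's theorem. Fix $z$ with argument $\vartheta\in[0,\pi/2)$; negative arguments follow by conjugation. Then

$$P(\tau z,\tau)=P_{k_-}(z,1)\,\tau^{k_-}\prod_{j=1}^{(k_+-k_-)/2}(1+\nu_j\tau^2),\qquad\nu_j\ne0.$$

This is non-zero for $-\pi/2<\arg\tau<\pi/2-\vartheta$, which forces $0\le\arg\nu_j\le2\vartheta<\pi$. The convex hull of the $-\nu_j$ therefore excludes the origin.

By the Gauss–Lucas theorem, no derivative of $\prod_j(u+\nu_j)$, up to its degree, vanishes at $u=0$. These derivatives are positive multiples of the elementary symmetric polynomials $e_l(\nu)$. Hence $P_{k_-+2l}(z,1)=P_{k_-}(z,1)\,e_l(\nu)\ne0$ for $0\le 2l\le k_+-k_-$, as required.

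If $\alpha=0$, we omit the parity step and allow $\vartheta\in[0,\pi)$. Whenever $-\pi<\arg\tau<\pi-\vartheta$, the points $\tau$ and $\tau z$ lie in a common admissible half-plane. The same argument, with factors $1+\nu_j\tau$, gives $0\le\arg\nu_j\le\vartheta$. All zeros of $P_{N_{\rm tot}}(z,1)$ then lie in $(-\infty,0]$. Without projection, both conclusions follow by setting $w=1$ in $P$.

**Factorisation and converse.** In every case the probability generating function is a real polynomial with zeros $z_j$ in $\operatorname{Re}z\le0$. Its real linear and quadratic factors have non-negative coefficients. Normalised at $z=1$, they generate independent variables with values in $\{0,1,2\}$, a standard step [22,23]. Real zeros require only the values $0$ and $1$.

Dark counts add a Poisson factor. Setting $z=1+s/\mu$ gives Eqn. (3), with $\zeta_j=1/[\mu(1-z_j)]$. The triggered distribution has factorial moments $\mu^n\tilde g^{(n+1)}$, so its normalised moments are the ratios in Eqn. (9).

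Conversely, take any probabilities $(p_0,p_1,p_2)$ and the two-mode state

$$|\Phi\rangle\langle\Phi|+p_1|10\rangle\langle10|,\qquad|\Phi\rangle=\sqrt{p_0}\,|00\rangle+\sqrt{p_2}\,|11\rangle.$$

It is Gaussian, because one Bogoliubov mode is empty and the other is occupied with probability $p_1$. Products of these states, with $W=1$, give every sum of the stated kind.

**Continuum limit.** Suppose $\operatorname{tr}\gamma<\infty$, and take finite-rank projections $\Pi_k\uparrow1$. The state restricted to these modes is Gaussian, with generating function $\langle\Gamma(1-\Pi_k+\Pi_kA\Pi_k)\rangle$. This converges in each sector of fixed atom number. All atomic counts are bounded by the total atom number, whose moments are finite by Wick's theorem. Dominated convergence then gives convergence of the joint probabilities and of all moments. The quantity $a$ converges because $\|\alpha\|_{\rm HS}^2\le\operatorname{tr}\gamma$. Eqns. (5)–(8) are closed conditions, so they survive the limit.

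### B. Sharp form of the bound on $g^{(n)}$

Write $\zeta_j=x_j+iy_j$, and set $c_*^2=\sum_jx_j^2$ and $a_*=\sum_jy_j^2$. Eqn. (3) gives $c_*\le1$ and $g^{(2)}=1-c_*^2+a_*$. We use $\preceq$ for coefficient-wise inequality between power series. It is preserved under products of series with non-negative coefficients.

A conjugate pair of factors satisfies

$$(1+xs)^2+y^2s^2\preceq(1+xs)^2e^{y^2s^2}.$$

For two real factors, put $r=\sqrt{x^2+x'^2}\le x+x'$. Then

$$(1+xs)(1+x's)\preceq(1+rs)\,e^{(x+x'-r)s},$$

because the two sides agree through order $s^2$ and the remaining terms on the right are non-negative. Iterating the second inequality recovers the bound of Ref. [19]. Using both gives

$$F(s)\preceq U_{c_*}(s),\qquad U_c(s)=(1+cs)\exp\!\Big[(1-c)s+\tfrac12\big(c^2-1+g^{(2)}\big)s^2\Big].\tag{S3}$$

At fixed $g^{(2)}$, differentiation yields

$$\partial_cU_c(s)=c^2s^3\exp\!\Big[(1-c)s+\tfrac12\big(c^2-1+g^{(2)}\big)s^2\Big].$$

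This has non-negative coefficients for $c_*\le c\le1$, so $F\preceq U_c$ throughout that interval. Taking $c=1$ proves Eqn. (7). For real $\zeta_j$, Eqn. (S3) is Eqn. (5) with $a=0$. These steps use only Eqn. (3), so they cover projected states and triggered counts.

It remains to relate $a_*$ to the pairing strength $a$ of a Gaussian state. In a basis where $W$ is diagonal, let $\gamma_W=W^{1/2}\gamma W^{1/2}$ and $\alpha_W=W^{1/2}\alpha W^{1/2}$. Then $a=\|\alpha_W\|_{\rm HS}^2/\mu^2$, which also defines $a$ for a general $W$. Build $K_W$ from these matrices as in Eqn. (S1). That equation shows that the non-zero eigenvalues of $K_W/\mu$ are the $\zeta_j$, each taken twice.

The anti-Hermitian part of $K_W/\mu$ consists of its off-diagonal blocks, and has squared Hilbert–Schmidt norm $2a$. In an orthonormal basis that makes $K_W$ triangular, its diagonal contains each $iy_j$ twice. Hence $a_*\le a$. Taking the trace of $K_W^2$ also gives

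$$c^2=1-g^{(2)}+a=\operatorname{tr}\gamma_W^2/\mu^2\le1.$$

Thus $c_*\le c\le1$, which proves Eqn. (5).

For sharpness, fix $a\ge0$ and $c\in[0,1]$. With $W=1$ and no dark counts, take the product of:

- one mode with occupation $\epsilon c$;
- $k$ modes, each with occupation $\epsilon(1-c)/k$;
- $k$ BCS pairs, each with $p_1=0$ and $p_2=\epsilon^2a/(2k)$.

Then $\mu=\epsilon+\epsilon^2a$, and the pairing strength $2kp_2(1-p_2)/\mu^2$ tends to $a$ as $\epsilon\to0$. In the same limit,

$$F(s)\to(1+cs)\Big(1+\frac{(1-c)s}{k}\Big)^k\Big(1+\frac{as^2}{2k}\Big)^k.$$

Letting $k\to\infty$ gives equality in Eqn. (5) at every order. The case $c=1$ does the same for Eqn. (7).

Finally, for real $\zeta_j$ we have $g^{(3)}=3g^{(2)}-2+2\sum_jx_j^3$. This agrees with Eqn. (1) only if $\sum_jx_j^3=(\sum_jx_j^2)^{3/2}$, which requires that there be at most one $x_j$.

### C. Allowed amplitudes up to fifth order

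We use the Hermite–Biehler theorem [24] in the following form. A real polynomial with $F(0)=F'(0)=1$ has all its zeros in $\operatorname{Re}s<0$ if and only if

$$F(s)=\prod_i(1+u_is^2)+s\prod_i(1+v_is^2)$$

for a finite chain $u_1>v_1>u_2>\dots>0$, which we pad with zeros. We call such polynomials stable. Eqn. (3) is a coefficient-wise limit of stable polynomials, since $e^{\delta s}=\lim_k(1+\delta s/k)^k$. It is therefore enough to prove Eqn. (8) for them.

Comparing coefficients gives

$$D=6\sum_i(u_i-v_i),\qquad X=36\sum_iu_i^2,\qquad Y=36\sum_iv_i^2,$$

so $D,Y\ge0$. The triangle inequality gives

$$\sqrt X\le\sqrt Y+6\|u-v\|_2\le\sqrt Y+D.$$

The intervals $(v_i,u_i)$ are disjoint, and their union $I\subset[0,\infty)$ has length $D/6$. Therefore

$$X-Y=72\int_Ix\,dx\ge72\int_0^{D/6}x\,dx=D^2.$$

Conversely, suppose Eqn. (8) holds. Put $v_1=\sqrt Y/6$ and $b=(g^{(3)}-\sqrt Y)/6\ge0$, and impose $u_1+u_2=(D+\sqrt Y)/6$. Let $6u_1$ run from $\max(D,\sqrt Y)$ to $D+\sqrt Y$. The ordering $u_1\ge v_1\ge u_2\ge0$ holds throughout, while $36(u_1^2+u_2^2)$ runs from $D^2+Y$ to $(D+\sqrt Y)^2$. We can thus make it equal to $X$. The function

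$$e^{bs^2}\big[(1+u_1s^2)(1+u_2s^2)+s(1+v_1s^2)\big]$$

then has the four prescribed amplitudes. It is a limit of stable polynomials: make the ordering strict, replace $e^{bs^2}$ by $(1+\epsilon s+bs^2/k)^k$, and rescale $s$ so that $F'(0)=1$.

Every stable polynomial is a product of factors $1+\lambda s+rs^2$ with $\lambda>0$ and $r\ge0$. For small enough $\mu$,

$$(p_0,p_1,p_2)=(1-\mu\lambda+\mu^2r,\ \ \mu\lambda-2\mu^2r,\ \ \mu^2r)$$

is a probability vector that reproduces this factor at $z=1+s/\mu$. The Gaussian states of Sec. A realise the product, which completes the proof.

### D. Predicted amplitudes for a harmonically trapped gas

Without pairing or dark counts, Wick's determinant gives

$$\mu^ng^{(n)}=n!\,e_n\big(W^{1/2}\gamma W^{1/2}\big),$$

where $e_n$ is evaluated on the eigenvalues. This expression increases with $\gamma$ in the operator order. It also increases with $W$, because $\gamma^{1/2}W\gamma^{1/2}$ has the same non-zero spectrum. For fugacity $\xi$ and trap Hamiltonian $H\ge0$, the Fermi function satisfies

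$$\frac{\xi}{1+\xi}\,e^{-H/k_BT}\le\gamma\le\xi\,e^{-H/k_BT}.\tag{S4}$$

Relative to the falling centre of the cloud, the detected coordinate is $\hat x_i+\hat p_it/m$. This is $b_i=\sqrt{1+\omega_i^2t^2}$ times a rotated oscillator quadrature. The rotations commute with $H$, so we may replace the detected coordinate by $b_i\hat x_i$.

First take $W=\exp[-\sum_ib_i^2\hat x_i^2/2\sigma_i^2]$. Along one axis, with $\ell^2=\hbar/m\omega$, Mehler's formula gives the kernel of $W^{1/2}e^{-H/k_BT}W^{1/2}$ as

$$\frac1{\sqrt{2\pi\ell^2\sinh\theta}}\exp\Big[-\frac{(x^2+x'^2)\cosh\kappa-2xx'}{2\ell^2\sinh\theta}\Big],$$

where $\kappa$ is given by Eqn. (10). This is again a Mehler kernel, with parameter $\kappa$ and a length $\ell'$ fixed by $\ell'^2\sinh\kappa=\ell^2\sinh\theta$. The eigenvalues in three dimensions are therefore $e^{-\varepsilon_{\mathbf k}}$, with

$$\varepsilon_{\mathbf k}=\sum_i\kappa_i\big(k_i+\tfrac12\big),\qquad k_i=0,1,2,\dots$$

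As $\xi\to0$, Eqn. (S4) shows that the $\zeta_j$ become $\prod_i(1-q_i)q_i^{k_i}$, with $q_i=e^{-\kappa_i}$. At second order this gives $1-g^{(2)}=\prod_i\tanh(\kappa_i/2)$, the resolution effect studied for bosons in Ref. [25]. When two of the $q_i$ tend to zero, Euler's identity

$$e_n(1,q,q^2,\dots)=\frac{q^{n(n-1)/2}}{\prod_{k=1}^n(1-q^k)}$$

gives Eqn. (12).

For large $n$, let $Z_n=e_n(\{e^{-\varepsilon_{\mathbf k}}\})$, and let $E_n$ be the sum of the $n$ lowest levels. The number of levels below $\varepsilon$ is asymptotic to $\varepsilon^3/(6\kappa_x\kappa_y\kappa_z)$. Hence

$$E_n\sim\tfrac34(6\kappa_x\kappa_y\kappa_z)^{1/3}n^{4/3}.$$

Every set of $n$ distinct states has total energy at least $E_n$. For any $0<\epsilon<1$, it follows that

$$e^{-E_n}\le Z_n\le e^{-(1-\epsilon)E_n}\Big(\sum_{\mathbf k}e^{-\epsilon\varepsilon_{\mathbf k}}\Big)^n,$$

and so $\ln Z_n\sim-E_n$.

A bounded bin convolved with the resolution function lies between positive constant multiples of two centred Gaussians, with widths $(1-\epsilon)\sigma_i$ and $(1+\epsilon)\sigma_i$. These constants, the constants in Eqn. (S4) and the factor $n!/\mu^n$ change $\ln g^{(n)}$ by only $O(n\ln n)$. We apply monotonicity, take $n\to\infty$, and then let $\epsilon\to0$. Continuity of $\kappa_i$ in $\sigma_i$ proves Eqn. (11).

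Finally, let $g_{\rm at}^{(k)}$ denote the amplitudes without background. Independent dark counts give

$$g^{(n)}=\sum_{k=0}^n\binom nk\delta^{n-k}(1-\delta)^kg_{\rm at}^{(k)}.$$

By Eqn. (11), for every $\epsilon>0$ there is a constant $C_\epsilon$ with $g_{\rm at}^{(k)}\le C_\epsilon\epsilon^k$. Thus $\delta^n\le g^{(n)}\le C_\epsilon(\delta+\epsilon)^n$, which gives $[g^{(n)}]^{1/n}\to\delta$.
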